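\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sol}{\mathfrak{Sol}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Existence and Extension of the Counting Polynomial]{Existence and Extension of the Differential Counting Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Lange-Hegermann's differential counting polynomial decides whether two nested sets of power series solutions are equal, provided that it exists and does not involve the indeterminate $\aleph_0$.
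  We remove both provisos by extending the counting sequence to an invariant that is defined for every system and always decides equality.
  We also settle the open existence problem.
  A counting polynomial exists for all systems of dimension at most one, a counting sequence exists for all systems of dimension at most two, and both bounds are sharp.
  Finally, we determine which counting sequences occur for equations with polynomial coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that some solutions of a system of polynomial differential equations have been found.
To tell whether any are missing, one needs a measure of size that drops strictly from a solution set to each smaller one.

Kolchin's dimension polynomial is such a measure for prime differential ideals \cite{Kol}, and together with the degrees of a regular chain it serves for characterizable ideals \cite{LHdim}.
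Lange-Hegermann \cite{LH} refined it by applying Plesken's algebraic counting polynomial \cite{Ple} to the Taylor polynomials of the formal power series solutions.
His main result \cite[Thm.~4.3]{LH} says that the resulting counting sequence decides equality of nested solution sets under two assumptions.
The sequence has to exist, and it must not involve the indeterminate $\aleph_0$, which records countably infinite exceptional sets.
He left open whether the counting sequence and its closed form, the differential counting polynomial, always exist.

This paper removes both assumptions.
We attach to every system a sequence of \emph{counting germs}.
It depends only on the solution set, it always decides equality, and it equals the counting sequence under the two assumptions above (Theorem~\ref{thm_germ}).
A second invariant, the \emph{component polynomial}, also always decides equality and is a closed form (Theorem~\ref{thm_component}).
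It does not extend the differential counting polynomial, and no monotone closed form can do so (Proposition~\ref{prop_nogo}).

One would prefer the differential counting polynomial itself to exist for all systems.
This is false, and Theorem~\ref{thm_existence} locates the failure in terms of the dimension of the system, for ordinary and partial equations and at arbitrary centers of expansion.
Up to dimension one, the polynomial exists.
In dimension two, the sequence exists, but the polynomial need not.
In dimension three, even the single terms of the sequence need not exist.
The counterexamples are Riccati forms of the equations of Bessel and Kummer.
For partial differential equations, computability is essentially the only constraint on a counting sequence (Theorem~\ref{thm_universal}).

Several tools come from earlier work.
The recursion for the coefficients of a solution goes back to Hurwitz \cite{Hur} and was developed by Denef and Lipshitz \cite[\S2]{DL}.
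For one ordinary equation of first order, Cano \cite{Cano} describes the series solutions by finitely many families, which is close to Theorem~\ref{thm_existence}.(1) in that case.
The encoding of Diophantine equations by Euler operators is due to Denef and Lipshitz \cite[\S4]{DL}, who used it to prove undecidability and who also realized computable power series as components of solutions.
We modify it so that it leaves the counting sequence unchanged.
The component polynomial rests on the Ritt--Raudenbush theorem and on the strict monotonicity of Kolchin's polynomial.

Section~\ref{sect_algebraic} treats algebraic counting polynomials.
Section~\ref{sect_differential} states the results on differential equations and gives the examples.
All remaining proofs are collected in Section~\ref{sect_proofs}.

\section{Algebraic Counting Polynomials}\label{sect_algebraic}

Write $\N:=\Z_{\ge0}$.
Let $\pi_i:\C^N\to\C^i$ be the projection to the first $i$ coordinates.
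For $V\subseteq\C^N$ and $a\in\C^i$, let $V_a\subseteq\C^{N-i}$ be the fiber of $V$ over $a$.
We order $\Z[\infty]$ by the sign of the leading coefficient.

Plesken \cite{Ple} assigns a polynomial $c(V)\in\Z[\infty]$ to each constructible set $V$.
We use the following properties, which are read off a Thomas decomposition of $V$.
\begin{enumerate}
  \item[(P1)] We have $c(V)=|V|$ for finite $V$, and $c(\C)=\infty$.
  The map $c$ is additive on disjoint unions.
  If $c(V_a)=q$ for all $a\in\pi_i(V)$, then $c(V)=q\cdot c(\pi_i(V))$.
  \item[(P2)] If $W\subsetneq V$, then $c(W)<c(V)$.
  If $V\ne\emptyset$, then $\deg c(V)=\dim V$.
  \item[(P3)] The polynomial $c(V_a)$ is the same for all but finitely many $a\in\C$.
\end{enumerate}
We spell out the extension to other sets from \cite[Def.~3.3]{LH}, and say ``count'' for ``algebraic counting polynomial''.

\begin{definition}\label{def_count}
  The relation ``$p\in\Z[\infty,\aleph_0]$ is a \textbf{count} of $V\subseteq\C^N$'' is the smallest one that satisfies the following rules.
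  \begin{enumerate}
    \item A constructible set $V$ has the count $c(V)$.
    \item If $M\subset\C$ is countably infinite, then $\C\setminus M$ has the count $\infty-\aleph_0$.
    \item If disjoint sets $V_1,V_2$ have counts $p_1,p_2$, then $V_1\uplus V_2$ has the count $p_1+p_2$.
    \item If $1\le i<N$, the set $\pi_i(V)$ has the count $p_1$, and all $V_a$ with $a\in\pi_i(V)$ have the count $p_2$, then $V$ has the count $p_1p_2$.
  \end{enumerate}
\end{definition}

\begin{remark}
  Rules (3) and (4) apply to arbitrary sets, whereas subtraction only occurs inside rule (1).
  Unrestricted subtraction would give every countably infinite subset of $\C$ the count $\aleph_0$, and hence a point the count $0$.
  This would contradict the uniqueness in \cite[Thm.~3.6]{LH}.
\end{remark}

Call a countable intersection of constructible sets \textbf{pro-constructible}.

\begin{proposition}\label{prop_counts}
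  Let $V\subseteq\C^N$.
  \begin{enumerate}
    \item If $V$ is constructible, then $c(V)$ is its only count.
    \item If $V$ is pro-constructible and has a count in $\Z[\infty]$, then $V$ is constructible.
    \item If $V$ has a count, then there is a finite set of polynomials that contains a count of $V_a$ for every $a\in\C$.
    \item Inserting a coordinate that is a polynomial in the preceding coordinates does not change the set of counts of $V$.
    \item If $V$ is pro-constructible and $\dim\overline V\le1$, then $V$ has a count.
  \end{enumerate}
\end{proposition}

The proof is in Subsection~\ref{proof_counts}.

\section{Counting Solutions of Differential Equations}\label{sect_differential}

\subsection{Preliminaries}

We work in the setting of \cite{LH} and translate the center of expansion to the origin.
Let $P:=\C[[x_1,\ldots,x_n]]$, let $L$ be its field of fractions, and let $F$ be a differential field with $\C\subseteq F\subseteq L$.
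Let $F\{U\}$ be the differential polynomial ring in $U=\{u^{(1)},\ldots,u^{(m)}\}$ with a fixed orderly ranking.
The coefficients $g^{(j)}_\mu$ of $x^\mu$ in $u^{(j)}$ are coordinates on $P^m$, ordered by the ranking, and they generate a polynomial ring $\C[G]$.
Let $\tau_\ell$ be the projection to the coordinates of order $|\mu|\le\ell$, and write $X_{\le\ell}:=\tau_\ell(X)$ for $X\subseteq P^m$.

A \textbf{system} $S$ consists of finitely many differential equations with coefficients in $F\cap P$ and finitely many \textbf{restrictions}, i.e., equations and inequations in $\C[G]$.
These are the algebraically restricted systems of \cite{LH}.
The solution set $\sol(S)\subseteq P^m$ is cut out by countably many equations in $\C[G]$ and one inequation $h\ne0$, where $h$ is the product of the inequations in $S$.

An \textbf{$\ell$-th differential counting polynomial} of $S$ is a count of $\sol(S)_{\le\ell}$, and a \textbf{counting sequence} is a choice of one for each $\ell$.
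A \textbf{closed form} is a finite sum
\begin{align*}
  \sum_i a_i\,\infty^{\omega_i(\ell)},\qquad a_i\in\Q[\ell,\aleph_0],\quad\omega_i\in\Q[\ell],
\end{align*}
whose value lies in $\Z[\infty,\aleph_0]$ for large $\ell$.
A \textbf{differential counting polynomial} is a closed form that ultimately agrees with a counting sequence.
This covers all expressions admitted in \cite[Def.~4.2]{LH}.
For a non-zero closed form, the degree in $\infty$ is ultimately an integer-valued polynomial in $\ell$, and the leading coefficient is ultimately a polynomial in $\ell$ and $\aleph_0$.

\subsection{Deciding Equality of Sets}

The indeterminate $\aleph_0$ loses information, because it does not notice a single additional exception.
We replace it by a function that records how fast the exceptions appear.
Consider germs of sequences $\N\to\Z[\infty]$, i.e., identify two sequences that ultimately agree.
Write $f\le g$ or $f<g$ if this relation holds between $f(k)$ and $g(k)$ for all large $k$.
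We identify $\Z[\infty]$ with the constant germs.

\begin{definition}
  Let $S$ be a system.
  For $k$ at least the order of $h$, put
  \begin{align*}
    H_k(S):=\overline{\sol(S)_{\le k}}\cap\{h\ne0\},
  \end{align*}
  where the bar denotes the Zariski closure.
  The \textbf{$\ell$-th counting germ} $c^*(S)(\ell)$ is the germ of $k\mapsto c\big(\tau_\ell(H_k(S))\big)$.
\end{definition}

The sets $\tau_\ell(H_k(S))$ are constructible by Chevalley's theorem, so counting germs always exist.

\begin{theorem}\label{thm_germ}
  Let $S$, $S_1$, $S_2$ be systems with $\sol(S_1)\subseteq\sol(S_2)$.
  \begin{enumerate}
    \item We have $c^*(S_1)(\ell)\le c^*(S_2)(\ell)$ for all $\ell$.
    If $\sol(S_1)=\sol(S_2)$, then equality holds for all $\ell$.
    Otherwise, the inequality is strict for all large $\ell$.
    \item For each $\ell$, the following are equivalent.
    \begin{enumerate}
      \item The germ $c^*(S)(\ell)$ is constant.
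      \item The set $\sol(S)_{\le\ell}$ is constructible.
      \item The system $S$ has an $\ell$-th differential counting polynomial in $\Z[\infty]$.
    \end{enumerate}
    In this case, $c^*(S)(\ell)$ equals that polynomial.
  \end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{proof_germ}.
Both parts of \cite[Thm.~4.3]{LH} are special cases, and (2) shows that the assumptions made there amount to constructibility.
They cannot be dropped as long as one uses the counting sequence itself (cf.\ Example~\ref{ex_bessel}).

Next, we give a criterion in closed form.
Let $\rho\ge-1$ be an integer.
Adjoin to $L\{U\}$ one differential indeterminate for each coordinate of order at most $\rho$.
Evaluate an element of this ring at $u\in P^m$ by substituting $u$ for $U$ and the constants $\tau_\rho(u)$ for the new indeterminates.
The zero sets define the \textbf{$\rho$-topology} on $P^m$, which is Noetherian by the Ritt--Raudenbush theorem \cite[Ch.~III]{Kol}.
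The vanishing ideal of an irreducible closed set $Y$ is a prime differential ideal, and we denote its dimension polynomial by $\omega_Y$.
For a closed set $Z$, put $w(Z):=\sum_Y\infty^{\omega_Y(\ell)}$, where $Y$ runs through the irreducible components of $Z$.

\begin{definition}
  Let $S$ be a system whose restrictions have order at most $\rho$.
  Then $X:=\sol(S)$ is locally closed in the $\rho$-topology.
  Let $\widehat X$ be its closure.
  The \textbf{component polynomial} of $S$ is the closed form
  \begin{align*}
    \chi_\rho(S):=w(\widehat X)-w(\widehat X\setminus X).
  \end{align*}
\end{definition}

\begin{theorem}\label{thm_component}
  Let $S_1,S_2$ be systems with $\sol(S_1)\subseteq\sol(S_2)$, and let $\rho$ bound the orders of their restrictions.
  Then $\sol(S_1)=\sol(S_2)$ if and only if $\chi_\rho(S_1)=\chi_\rho(S_2)$.
  Otherwise, $\chi_\rho(S_1)<\chi_\rho(S_2)$ for all large $\ell$.
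\end{theorem}

The proof is in Subsection~\ref{proof_component}.
The counting germs extend the counting sequence but are not closed forms.
The component polynomial is a closed form but does not count Taylor polynomials.
No invariant has both advantages.

\begin{proposition}\label{prop_nogo}
  Let $n=2$, $m=1$, and $F=\C(x_1,x_2)$.
  There is no map $\psi$ from systems to closed forms with the following two properties.
  \begin{enumerate}
    \item If a linear system $S$ has a differential counting polynomial, then $\psi(S)$ equals it.
    \item If $\sol(S_1)\subseteq\sol(S_2)$, then $\deg_\infty\psi(S_1)\le\deg_\infty\psi(S_2)$ for large $\ell$.
  \end{enumerate}
\end{proposition}

This is shown in Example~\ref{ex_nogo}.

\subsection{Existence of the Differential Counting Polynomial}

Let $I$ be the differential ideal generated by the differential equations in $S$.
We call the supremum of its dimension function,
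\begin{align*}
  \delta(S):=\sup_\ell\ \dim\big(F\{U\}_{\le\ell}/(I\cap F\{U\}_{\le\ell})\big),
\end{align*}
the \textbf{dimension} of $S$.
For instance, a non-zero ordinary equation of order $r$ in one unknown has dimension at most $r$.
The following theorem holds for all $n$ and $m$, and initials and separants may vanish at the center of expansion.

\begin{theorem}\label{thm_existence}
  Let $S$ be a system.
  \begin{enumerate}
    \item If $\delta(S)\le1$, then all sets $\sol(S)_{\le\ell}$ are constructible, and $S$ has a differential counting polynomial $a\infty+b$ with $a,b\in\Z$.
    \item If $\delta(S)\le2$, then $S$ has a counting sequence.
    \item Both bounds are sharp.
    The second order equation
    \[(tu'+u^2)'=2t\]
    has no differential counting polynomial.
    The third order equation
    \[(tu'+u^2-tu)''=0\]
    has no $\ell$-th differential counting polynomial for any $\ell\ge1$.
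  \end{enumerate}
\end{theorem}

Parts (1) and (2) are proved in Subsection~\ref{proof_existence}, and part (3) in Examples~\ref{ex_bessel} and~\ref{ex_kummer}.

\subsection{Which Counting Sequences Occur}

Call $X\subseteq P^m$ \textbf{effectively closed} if it is the zero set of a recursively enumerable set $E\subseteq\Z[C_1,\ldots,C_s][G]$ after substituting fixed complex numbers for $C_1,\ldots,C_s$.
The solution set of finitely many differential equations with coefficients in $\C[x]$ is effectively closed.
As far as counting is concerned, the converse holds.

Call $e:\N\to\N$ \textbf{upper semicomputable} if $\{(\ell,i)\mid e(\ell)\le i\}$ is recursively enumerable.

\begin{theorem}\label{thm_universal}
  \leavevmode
  \begin{enumerate}
    \item Let $X\subseteq P^m$ be effectively closed.
    There are a finite set $S$ of differential equations with polynomial coefficients, in more variables and unknowns, and an orderly ranking such that $\sol(S)_{\le\ell}$ and $X_{\le\ell}$ have the same set of counts for each $\ell$.
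    \item The counting sequences of homogeneous linear systems with polynomial coefficients, in any number of variables and unknowns, are exactly the sequences
    \[\ell\mapsto\infty^{e(0)+\cdots+e(\ell)},\]
    where $e:\N\to\N$ is upper semicomputable and polynomially bounded.
  \end{enumerate}
\end{theorem}

The proof is in Subsection~\ref{proof_universal}.
For example, the exponent in (2) can be the number of primes up to $\ell$, or a non-computable function.
This contrasts with generic centers of expansion, where it is given by a Hilbert polynomial \cite{KC}.

\subsection{Examples}

We first compute the counting germs for the system that led to the indeterminate $\aleph_0$.

\begin{example}
  Consider $vu'-u+\frac1t=0$, $v''=0$ around $\zeta\ne0$, ranked by $v<u$.
  By \cite[Ex.~4.8]{LH}, it has the differential counting polynomial $\infty^3-\infty^2+\infty-\aleph_0$.
  Put $a_j:=u^{(j)}(\zeta)$, $b_0:=v(\zeta)$, and $b_1:=v'(\zeta)$.
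  The truncated solutions of order $k\ge2$ satisfy
  \begin{align*}
    b_0a_{j+1}+(jb_1-1)a_j+(-1)^jj!\,\zeta^{-j-1}=0\qquad(0\le j<k).
  \end{align*}
  These are $k$ equations in $k+3$ unknowns, so all components of their zero set have dimension at least three.
  The part with $b_0=0$ has dimension two.
  Hence, the part with $b_0\ne0$ is dense, and its points extend to solutions.
  Thus, the zero set is $H_k(S)$.
  For $b_0=0$, exactly the values $b_1=1,\frac12,\ldots,\frac1{k-1}$ are excluded.
  So, for $\ell\ge1$,
  \begin{align*}
    c^*(S)(\ell):k\mapsto\infty^3-\infty^2+\infty-(k-1).
  \end{align*}
\end{example}

The next two examples use the following substitution, where $\vartheta:=t\partial_t$.
Each $u\in\C[[t]]$ is uniquely of the form $u=\alpha+\vartheta z/z$ with $\alpha=u(0)$ and $z=1+z_1t+z_2t^2+\cdots$.
The coefficient of $t^j$ in $u$ is $jz_j$ plus a polynomial in $z_1,\ldots,z_{j-1}$, and
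\begin{align*}
  tu'+u^2=\alpha^2+(\vartheta^2z+2\alpha\vartheta z)/z.
\end{align*}

\begin{example}\label{ex_bessel}
  The equation $(tu'+u^2)'=2t$ says $tu'+u^2=\alpha^2+t^2$, i.e.,
  \begin{align*}
    j(j+2\alpha)z_j=z_{j-2}\qquad(j\ge1,\ z_{-1}:=0).
  \end{align*}
  If $-2\alpha$ is not a positive integer, then there is a unique solution.
  If $j=-2\alpha$ is positive and even, then $z_{j-2}\ne0$ and there is no solution.
  If it is positive and odd, then $z_{j-2}=0$, the coefficient $z_j$ is free, and it determines the others.

  Hence, all fibers $V_\alpha$ of $V:=\sol(S)_{\le\ell}$ are constructible.
  They are empty for $\alpha=-1,-2,\ldots$, they have the count $\infty$ for $\lceil\ell/2\rceil$ values of $\alpha$, and they are points otherwise.
  Apply Lemma~\ref{lem_normal} below to any count of $V$.
  As the very general fiber is a point, exactly one $B_j$ is infinite, and it has $q_j=1$ and $b_j=\infty-\aleph_0$.
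  The other parts lie in finitely many fibers.
  So, every count of $V$ has the form
  \begin{align*}
    \big(1+\lceil\ell/2\rceil\big)\infty-\aleph_0+s,\qquad s\in\Z.
  \end{align*}
  The leading coefficient is not ultimately polynomial in $\ell$.
  Thus, no differential counting polynomial exists.

  The restriction $\alpha\ne1$ removes one solution, yet both systems have the above counting sequence with $s=0$.
  So, counting sequences that involve $\aleph_0$ do not decide equality.
\end{example}

\begin{remark}
  For an ordinary equation of order $r$, consider the $r$-jets that extend to a solution of the first $k$ prolongations.
  Zhang, Falkensteiner, and Vo conjectured that this descending chain stabilizes \cite[Conj.~2.4]{ZFV}.
  Over $\C$, this is equivalent to the constructibility of $\sol(S)_{\le r}$ by Lemma~\ref{lem_compact}.
  Thus, it holds for $r=1$ by Theorem~\ref{thm_existence} and fails for $r=2$ by Example~\ref{ex_bessel}.
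\end{remark}

\begin{example}\label{ex_kummer}
  The equation $(tu'+u^2-tu)''=0$ says that $tu'+u^2-tu=\alpha^2+(\beta-\alpha)t$ for some $\beta\in\C$, i.e.,
  \begin{align*}
    j(j+2\alpha)z_j=(\beta+j-1)z_{j-1}\qquad(j\ge1).
  \end{align*}
  Fix $\ell\ge1$, and let $\alpha=-k/2$ for an integer $k>\ell$.
  Then $\beta$ determines $z_1,\ldots,z_{k-1}$.
  The equation for $j=k$ is equivalent to $\beta(\beta+1)\cdots(\beta+k-1)=0$, and the later equations are always solvable.
  The $k$ admissible values of $\beta$ give different values of $u'(0)=\beta/(1-k)$.
  So, the fiber of $\sol(S)_{\le\ell}$ over $-k/2$ has exactly $k$ points.
  As $k$ is unbounded, $\sol(S)_{\le\ell}$ has no count by Proposition~\ref{prop_counts}.(1) and (3).

  Divergence plays no role here, since every $z$ is entire by the ratio test.
  Constant coefficients do not help either.
  Consider
  \begin{align*}
    s'=1,\qquad su'''+(2+2u-s)u''+2u'^2-2u'=0,
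  \end{align*}
  ranked by $s<u$.
  The fiber over $s(0)=0$ is the previous set with constant coordinates inserted.
  By Proposition~\ref{prop_counts}.(3) and (4) and by translation invariance, this system has no $\ell$-th differential counting polynomial for any $\ell\ge1$ at any center.
\end{example}

\begin{example}\label{ex_nogo}
  Let $\Theta:=x_1\partial_{x_1}-x_2\partial_{x_2}$ and $S:=\{\Theta u=0\}$.
  For $k\ge1$, consider
  \begin{align*}
    S_k^-&:=\{\Theta u=0,\ \partial_{x_1}^ku=0\},\\
    S_k^+&:=\{\Theta(\Theta-1)u=0,\ g_{(j+1,j)}=0\text{ for }0\le j<k\}.
  \end{align*}
  Then $\sol(S_k^-)\subseteq\sol(S)\subseteq\sol(S_k^+)$.
  Counting monomials gives the differential counting polynomials $\infty^k$ for $S_k^-$ and $\infty^{\ell+1-k}$ for $S_k^+$.
  For $\psi$ as in Proposition~\ref{prop_nogo}, the degree of $\psi(S)$ would be an integer-valued polynomial $\omega$ such that, for each $k$, we ultimately have $k\le\omega(\ell)\le\ell+1-k$.
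  Then $\omega$ is affine linear with slope $0$ or $1$, and each slope violates one of the bounds.
\end{example}

\section{Proofs}\label{sect_proofs}

\subsection{Proof of Proposition~\ref{prop_counts}}\label{proof_counts}

We begin with a standard consequence of the uncountability of $\C$.

\begin{lemma}\label{lem_compact}
  \leavevmode
  \begin{enumerate}
    \item A descending sequence of constructible sets $W_k\subseteq\C^N$ with constructible intersection is ultimately constant.
    \item For $k\ge k_0$, let $H_k\subseteq(P^m)_{\le k}$ be constructible with $\tau_k(H_{k+1})\subseteq H_k$.
    Let $H$ be the set of all $u\in P^m$ with $\tau_k(u)\in H_k$ for all $k\ge k_0$.
    Then $H_{\le\ell}=\bigcap_{k\ge\ell,k_0}\tau_\ell(H_k)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (1) After removing the intersection, we may assume that it is empty.
  Suppose that no $W_k$ is empty.
  The closures stabilize; let $Y$ be an irreducible component of their limit.
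  Each $W_k$ contains a dense open subset of $Y$.
  This is impossible, since $Y$ is not a countable union of proper closed subsets.

  (2) Let $a$ lie in the intersection.
  The fibers of the sets $\tau_{\ell+1}(H_k)$ over $a$ are non-empty, constructible, and descending.
  By (1), they have a common point.
  Iterating this lifts $a$ to an element of $H$.
  The other inclusion is clear.
\end{proof}

Put $\eta:=\infty-\aleph_0$, so that $\Z[\infty,\aleph_0]=\Z[\infty][\eta]$.
Induction over the rules shows that the empty set only has the count $0$.
It also shows that a count of a non-empty set is a non-zero polynomial in $\eta$ with coefficients $\ge0$ in $\Z[\infty]$.
So, \emph{if a sum or product of counts of non-empty sets lies in $\Z[\infty]$, then each term does}.
The point $\C^0$ only has the count $1$.

\begin{lemma}\label{lem_normal}
  Let $N\ge1$.
  A polynomial $p$ is a count of $V\subseteq\C^N$ if and only if $p=\sum_jb_jq_j$ for a finite partition $V=\biguplus_jV_j$ with the following properties.
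  \begin{enumerate}
    \item The set $B_j:=\pi_1(V_j)$ is a point, the complement of $s$ points, or the complement of a countably infinite set.
    Accordingly, $b_j$ is $1$, $\infty-s$, or $\eta$.
    \item The polynomial $q_j$ is a count of $(V_j)_a$ for every $a\in B_j$.
  \end{enumerate}
  In this case, $V_a$ has the count $\sum_{j:\,a\in B_j}q_j$ for each $a\in\C$.
\end{lemma}
\begin{proof}
  Sufficiency and the last claim follow from the rules.
  For necessity, we use induction over the rules.
  For rule (1), split off the finitely many exceptional fibers in (P3) and use (P1).
  Rules (2) and (3) are clear.
  For rule (4), take the partition of $\pi_i(V)$ belonging to $p_1$ and pull it back to $V$.
  This keeps each $B_j$ and multiplies each $q_j$ by $p_2$.
\end{proof}

We now prove the five parts of the proposition.
In the first three, we fix a partition for the given count $p$ as in Lemma~\ref{lem_normal}.
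Let $q$ be the sum of all $q_j$ with infinite $B_j$.

(1) We use induction on $N$.
It gives $c(V_a)=\sum_{j:\,a\in B_j}q_j$ for all $a\in\C$, so all $q_j$ are positive elements of $\Z[\infty]$.
We have $c(V_a)=q$ for all but countably many $a$.
If some infinite $B_j$ had an infinite complement, then $c(V_a)<q$ for infinitely many $a$, contrary to (P3).
Hence, all $B_j$ are finite or cofinite, and by (P1)
\begin{align*}
  p=q\,\infty+\sum_{a\in\C}\big(c(V_a)-q\big)=c(V).
\end{align*}

(2) Again, we use induction on $N$.
As $p\in\Z[\infty]$, all $b_j$ and $q_j$ lie in $\Z[\infty]$.
So, every $V_a$ is constructible, and $c(V_a)=q$ for all but finitely many $a$.
Write $V=\bigcap_kW_k$ with descending constructible sets $W_k$.
By Lemma~\ref{lem_compact}, each $a$ admits a $k$ with $V_a=(W_k)_a$.
As $\C$ is uncountable, one $k$ works for infinitely many $a$.
For this $k$, (P3) gives $c((W_k)_a)=q$ for all but finitely many $a$.
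By (P2), the sets $V$ and $W_k$ then differ in only finitely many fibers.
Thus, $V$ is constructible.

(3) The subsums of $\sum_jq_j$ form such a finite set.

(4) Let $V'$ arise by an insertion after the $i$-th coordinate.
For $i=0$, we have $V'=\{a\}\times V$, and the claim follows from Lemma~\ref{lem_normal} and rule (3).
For $i\ge1$, the bijection $V\to V'$ preserves the first coordinate and is an insertion after position $i-1$ on each fiber.
The claim follows from Lemma~\ref{lem_normal} by induction on $i$.

(5) Partition $\overline V$ into finitely many points and irreducible locally closed curves.
By rule (3), we may assume that $V$ lies in one such curve $Y$.
Then $V$ is finite or has a countable complement in $Y$; assume the latter.
Let $y_i$ be the first coordinate that is not constant on $Y$.
The fibers of $y_i|_Y$ are finite, and all but finitely many have the same size.
Number the points of $V$ in each fiber, and let $V_j$ be the set of $j$-th points.
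This partition of $V$ is finite, and $y_i$ maps each $V_j$ bijectively onto a subset of $\C$ that is finite or has a countable complement.
So, $V_j$ has a count by rules (1), (2), and (4).\qed

\subsection{Proof of Theorem~\ref{thm_germ}}\label{proof_germ}

We have $\tau_k(H_{k+1}(S))\subseteq H_k(S)$.
Each of the equations in $\C[G]$ that define $\sol(S)$ holds on $H_k(S)$ as soon as $k$ is at least its order.
Hence, Lemma~\ref{lem_compact}.(2) gives
\begin{align}\label{eq_intersection}
  \sol(S)_{\le\ell}=\bigcap_k\tau_\ell(H_k(S)).
\end{align}
In particular, $\sol(S)_{\le\ell}$ is pro-constructible.

(1) Let $h_1,h_2$ be the products of the inequations in $S_1,S_2$, and let $\ell_0$ bound their orders.
The descending constructible sets $\tau_{\ell_0}(H_k(S_1))\cap\{h_2=0\}$ have empty intersection by \eqref{eq_intersection}, because $h_2$ has no zero on $\sol(S_1)$.
By Lemma~\ref{lem_compact}.(1), they are empty for large $k$.
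Since also $\overline{\sol(S_1)_{\le k}}\subseteq\overline{\sol(S_2)_{\le k}}$, we obtain
\begin{align*}
  H_k(S_1)\subseteq H_k(S_2)\qquad\text{for all large }k.
\end{align*}
Now (P2) gives the inequality, and by symmetry equal solution sets have equal germs.

Let $u\in\sol(S_2)\setminus\sol(S_1)$.
Then $u$ violates $h_1\ne0$ or one of the equations in $\C[G]$ that define $\sol(S_1)$.
If $\ell$ is at least the order of this condition, then $\tau_\ell(u)$ lies in $\tau_\ell(H_k(S_2))$ but not in $\tau_\ell(H_k(S_1))$ for all large $k$.
So, the inequality is strict by (P2).

(2) By (P2), the germ is constant if and only if the sets $\tau_\ell(H_k(S))$ stabilize.
By \eqref{eq_intersection} and Lemma~\ref{lem_compact}.(1), this happens if and only if $\sol(S)_{\le\ell}$ is constructible, and then the germ is $c(\sol(S)_{\le\ell})$.
The remaining claims follow from Proposition~\ref{prop_counts}.(1) and (2).\qed

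\subsection{Proof of Theorem~\ref{thm_component}}\label{proof_component}

All topological terms refer to the $\rho$-topology.
Polynomials in $\ell$ and closed forms are compared at large $\ell$.
If $Y\subsetneq Y'$ are irreducible closed sets, then $\omega_Y<\omega_{Y'}$, because their ideals intersect the polynomials of large bounded order in strictly nested prime ideals.

Let $Z\subsetneq Z'$ be closed, and let $\omega$ be the largest $\omega_{Y'}$ among the components $Y'$ of $Z'$ that are not contained in $Z$.
We claim:
\begin{align}\label{eq_leading}
  w(Z')-w(Z)\text{ is positive and has the leading exponent }\omega.
\end{align}
Indeed, a component of $Z'$ that is contained in $Z$ is a common component and cancels.
Every other component of $Z$ lies properly in a component of $Z'$ that is not contained in $Z$, so its exponent is less than $\omega$.

The polynomial $\chi_\rho(S)$ depends only on $\sol(S)$.
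So, let $X_i:=\sol(S_i)$ with $X_1\subsetneq X_2$, and put $R_i:=\widehat{X_i}\setminus X_i$.
If $\widehat{X_1}=\widehat{X_2}$, then $R_2\subsetneq R_1$, and the claim follows from \eqref{eq_leading}.

Otherwise, let $\omega$ belong to $\widehat{X_1}\subsetneq\widehat{X_2}$ as above.
Put $R:=R_2\cap\widehat{X_1}$, which is contained in $R_1$.
Then $\chi_\rho(S_2)-\chi_\rho(S_1)$ equals
\begin{align*}
  \big[w(\widehat{X_2})-w(\widehat{X_1})\big]-\big[w(R_2)-w(R)\big]+\big[w(R_1)-w(R)\big].
\end{align*}
By \eqref{eq_leading}, the first bracket is positive with leading exponent $\omega$, and the third is non-negative.
Let $Y$ be a component of $R_2$ that is not contained in $R$.
It lies in a component $Y'$ of $\widehat{X_2}$, and $Y\ne Y'$ since $X_2$ meets $Y'$.
As $Y'\not\subseteq\widehat{X_1}$, we get $\omega_Y<\omega_{Y'}\le\omega$.
So, the second bracket only has exponents less than $\omega$, and the total is positive.\qed

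\subsection{Proof of Theorem~\ref{thm_existence}}\label{proof_existence}

We treat all $n$ at once by means of a generic Euler operator.
Fix positive real numbers $\lambda_1,\ldots,\lambda_n$ that are linearly independent over $\Q$, and put $\theta:=\sum_i\lambda_ix_i\partial_{x_i}$.
Write $t^\gamma$ for the monomial $x^\mu$ of weight $\gamma=\sum_i\lambda_i\mu_i$.
Distinct monomials have distinct weights, only finitely many weights lie below any bound, and $\theta t^\gamma=\gamma t^\gamma$.
For a field $K\supseteq\C$ and $0\ne f\in K[[x]]$, let $\nu(f)$ be the least weight in $f$, and let $\nu(0):=+\infty$.
For $q\in P[Y_0,\ldots,Y_r]$, put $q[v]:=q(v,\theta v,\ldots,\theta^rv)$.

Let $\delta(S)\le r$.
Then any $r+1$ elements of $L\otimes_F(F\{U\}/I)$ are algebraically dependent over $L$.
After clearing denominators, we obtain:
\begin{itemize}
  \item[($\ast$)] For each $P$-linear combination $v$ of $u^{(1)},\ldots,u^{(m)}$, there is a non-zero $q\in P[Y_0,\ldots,Y_r]$ such that $q[v]=0$ for all solutions $u\in K[[x]]^m$ and all $K\supseteq\C$.
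\end{itemize}

Suppose that $q[v]=0$ for some $v\in K[[x]]$, and that not all $b_i:=\frac{\partial q}{\partial Y_i}[v]$ vanish.
Let $e:=\min_i\nu(b_i)$, and let $b_{i,e}$ be the coefficient of $t^e$ in $b_i$.
The \textbf{indicial polynomial} $A(T):=\sum_ib_{i,e}T^i$ is non-zero of degree at most $r$.
For $\gamma>e$ and $w=w_\gamma t^\gamma+(\text{higher weights})$, Taylor expansion gives
\begin{align}\label{eq_taylor}
  q[v+w]=w_\gamma A(\gamma)\,t^{e+\gamma}+(\text{higher weights}),
\end{align}
since the non-linear terms have weight at least $2\gamma$.
A derivation $D\in\Der_\C(K)$ acts on the coefficients of $K[[x]]$, annihilates $P$, and commutes with $\theta$.
Applying it to $q[v]=0$ yields $\sum_ib_i\theta^i(Dv)=0$.
Hence,
\begin{align}\label{eq_root}
  A(\nu(Dv))=0\qquad\text{whenever }Dv\ne0.
\end{align}

The idea of the next lemma is that $r$ free parameters use up all roots of $A$, which leaves no room for further exceptional values.

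\begin{lemma}\label{lem_generic}
  Let $\delta(S)\le r$ and $V:=\sol(S)_{\le\ell}$.
  Then $\dim\overline V\le r$, and $V$ contains a dense open subset of each $r$-dimensional component of $\overline V$.
\end{lemma}
\begin{proof}
  Let $Y$ be a component of $\overline V$, and let $J\subseteq\C[G]$ be the vanishing ideal of $\sol(S)$.
  The coordinate ring of $\overline V$ embeds into $(\C[G]/J)[1/h]$.
  So, its minimal prime belonging to $Y$ is the contraction of a prime ideal of the larger ring.
  Let $K$ be the residue field of that prime.
  We obtain a solution $u\in K[[x]]^m$ of $S$ whose coefficients generate $K$ over $\C$ and whose truncation $\tau_\ell(u)$ is a generic point of $Y$.

  Let $\mathcal D\subseteq\Der_\C(K)$ be a $K$-subspace of finite dimension $s$.
  The map $D\mapsto Du$ is injective.
  A $K$-subspace of $K[[x]]$ of finite dimension $d$ has exactly $d$ values of $\nu$ on its non-zero elements.
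  Hence, there is a bound $M$ for $\nu(Du^{(l)})$, taken over all $l$ and $D\in\mathcal D$ with $Du^{(l)}\ne0$.
  For $N\lambda_1>M$, put
  \begin{align*}
    v=v_N:=\sum_{l=1}^mx_1^{lN}u^{(l)}.
  \end{align*}
  The first non-zero summand of $Dv$ cannot be cancelled by later ones, so $D\mapsto Dv$ is injective on $\mathcal D$.

  By ($\ast$), there is a non-zero $q\in P[Y_0,\ldots,Y_r]$ with $q[v]=0$.
  Choose one of least total degree.
  Then some $b_i$ is non-zero, and by \eqref{eq_root} the indicial polynomial has $s$ distinct weights among its roots.
  Thus, $s\le r$, and therefore $\dim Y\le\trdeg_\C K\le r$.

  Now let $\dim Y=r$, and take $s=r$.
  Then $A=a\prod_{i=1}^r(T-\gamma_i)$ with $a\in K^\times$ and real numbers $\gamma_i$.
  So, $A(\gamma)\in a\C^\times$ for all large $\gamma$.
  Let $v_\gamma$ be the coefficient of $t^\gamma$ in $v$, and let $v_{<\gamma}$ be the part of $v$ of weight less than $\gamma$.
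  By \eqref{eq_taylor} with $w=v_{<\gamma}-v$, the coefficient of $t^{e+\gamma}$ in $q[v_{<\gamma}]$ is $-A(\gamma)v_\gamma$.
  Hence, for large $\gamma$, the element $v_\gamma$ is a polynomial over $\C$ in $1/a$ and the earlier coefficients.
  So, all coefficients of $v_N$ lie in a finitely generated $\C$-subalgebra of $K$.

  Apply this to $m$ consecutive values of $N$.
  The corresponding matrix $(x_1^{lN})$ is invertible over $\C((x_1))$ by Vandermonde's determinant.
  Thus, each coefficient of $u$ is a $\C$-linear combination of coefficients of these $v_N$.
  So, some finitely generated $\C$-algebra $B\subseteq K$ contains $1/h(u)$ and all coefficients of $u$.
  Every homomorphism $B\to\C$ of $\C$-algebras maps $u$ to an element of $\sol(S)$.
  As $\operatorname{Spec}B\to Y$ is dominant, Chevalley's theorem finishes the proof.
\end{proof}

\begin{lemma}\label{lem_injective}
  If $\delta(S)\le1$, then $\tau_\ell$ is injective on $\sol(S)$ for large $\ell$.
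\end{lemma}
\begin{proof}
  By ($\ast$), each component of the solutions satisfies a fixed equation $q[v]=0$ with $0\ne q\in P[Y_0,Y_1]$.
  We may assume that $q$ is square-free over $L$.
  It suffices to bound $\nu(\tilde v-v)$ for distinct solutions $v,\tilde v\in P$ of this equation.

  Suppose that there are solutions $v_k\ne\tilde v_k$ with $\gamma_k:=\nu(\tilde v_k-v_k)$ tending to infinity.
  Let $K$ be the ultrapower of $\C$ for a non-principal ultrafilter on $\N$; ``almost all'' refers to this ultrafilter.
  Taking classes coefficientwise turns the sequence $(v_k)$ into a series $v\in K[[x]]$ with $q[v]=0$.

  First, let $v\in P$.
  Below any given weight, almost all $v_k$ and $\tilde v_k$ agree with $v$.
  So, there are solutions $v+w$ with $0\ne w\in P$ and arbitrarily large $\gamma:=\nu(w)$.
  Expand $q[v+w]=\sum_{i,j}b_{ij}w^i(\theta w)^j$ with $b_{ij}\in P$ independent of $w$.
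  Let $d$ be the least $i+j$ with $b_{ij}\ne0$, and let $e':=\min_{i+j=d}\nu(b_{ij})$.
  Let $Q(T)\ne0$ be the coefficient of $t^{e'}$ in $\sum_{i+j=d}b_{ij}T^j$.
  For $\gamma>e'$, the coefficient of $t^{e'+d\gamma}$ in $q[v+w]$ is $w_\gamma^dQ(\gamma)$.
  Hence, $Q$ has infinitely many roots, a contradiction.

  Second, let $v\notin P$.
  Then a coefficient of $v$ is transcendental over $\C$, so $Dv\ne0$ for some $D\in\Der_\C(K)$.
  As $D$ annihilates $L$, the series $v$ is transcendental over $L$.
  The singular points of the reduced plane curve $q=0$ are algebraic over $L$, so $(b_0,b_1)\ne(0,0)$.
  By \eqref{eq_root}, the indicial polynomial at $v$ is $a(T-\gamma^*)$ with $a\ne0$ and the real number $\gamma^*:=\nu(Dv)$.
  This is a condition on finitely many coefficients.
  Hence, almost all $v_k$ have the same value $e$ and an indicial polynomial $a_k(T-\gamma^*)$ with $a_k\ne0$.
  Now \eqref{eq_taylor} with $w=\tilde v_k-v_k$ gives $\gamma_k=\gamma^*$ for almost all $k$, a contradiction.
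\end{proof}

We now prove parts (1) and (2) of the theorem.
Let $V:=\sol(S)_{\le\ell}$.

If $\delta(S)\le1$, then $V$ is cofinite in $\overline V$ by Lemma~\ref{lem_generic}.
So, $V$ is constructible, and $c(V)$ has degree at most one.
By Lemma~\ref{lem_injective}, the projection $\sol(S)_{\le\ell+1}\to\sol(S)_{\le\ell}$ is bijective for large $\ell$.
By (P1), the counting sequence is ultimately constant.

If $\delta(S)\le2$, then Lemma~\ref{lem_generic} gives a closed set $Z\subseteq\overline V$ of dimension at most one with $\overline V\setminus Z\subseteq V$.
The set $\overline V\setminus Z$ is constructible, and $V\cap Z$ has a count by \eqref{eq_intersection} and Proposition~\ref{prop_counts}.(5).
So, their disjoint union $V$ has a count.\qed

\subsection{Proof of Theorem~\ref{thm_universal}}\label{proof_universal}

By the theorem of Davis, Putnam, Robinson, and Matiyasevich \cite{Mat}, each recursively enumerable set $A\subseteq\N^d$ has the form
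\begin{align*}
  A=\{\sigma\mid\Phi(\sigma,\kappa)=0\text{ for some }\kappa\in\N^{d'}\}
\end{align*}
for a polynomial $\Phi$ with integer coefficients.
Denef and Lipshitz substitute Euler operators into $\Phi$.
The kernel of the resulting operator would disturb our counts, and one further variable removes it.

\begin{lemma}\label{lem_operator}
  Let $A\subseteq\N^d$ be recursively enumerable.
  There is an injective linear differential operator $\Lambda$ with polynomial coefficients, in $y_1,\ldots,y_d$ and further variables, with the following property.
  For $f=\sum_\sigma f_\sigma y^\sigma\in\C[[y]]$, the equation $\Lambda W=f$ has a power series solution if and only if $f_\sigma=0$ for all $\sigma\in A$.
  Each coefficient of $W$ of order $\ell$ is then a fixed rational multiple of a fixed $f_\sigma$ with $|\sigma|\le\ell$.
\end{lemma}
\begin{proof}
  With new variables $w_1,\ldots,w_{d'},z$, put
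  \begin{align*}
    \Lambda:=\prod_{i=1}^{d'}(1-w_i)\cdot\big(\Phi(y_1\partial_{y_1},\ldots,y_d\partial_{y_d},w_1\partial_{w_1},\ldots,w_{d'}\partial_{w_{d'}})-z\big).
  \end{align*}
  Fix $(\sigma,\kappa)$, let $\phi:=\Phi(\sigma,\kappa)$, and let $W_j$ be the coefficient of $y^\sigma w^\kappa z^j$ in $W$.
  After division by the product, the equation reads
  \begin{align*}
    \phi W_0=f_\sigma,\qquad\phi W_{j+1}=W_j\quad(j\ge0).
  \end{align*}
  For $\phi\ne0$, its unique solution is $W_j=f_\sigma/\phi^{j+1}$.
  For $\phi=0$, it holds if and only if $f_\sigma=0$ and all $W_j=0$.
\end{proof}

By injectivity, no new solutions arise if $W$ may depend on yet more variables.

\begin{proof}[Proof of (1)]
  Let $X$ be given by $E$ and the values $\xi_1,\ldots,\xi_s\in\C$ of $C_1,\ldots,C_s$.
  Choose a computable list $q_0,q_1,\ldots$ of all elements of $\Z[C][G]$.
  By inserting zeros, we may assume that $q_j$ only involves coordinates of order at most $j$.

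  Introduce variables $y_1,y_2,y_3$ and unknowns $V_a=\sum_jv_{a,j}y_a^j$ for $a=1,2,3$.
  Equations of first order express that $V_a$ depends only on $y_a$ and that $u$ depends only on $x$.
  We impose the following conditions.
  \begin{align*}
    v_{1,i}&=v_{2,j}\text{ and }v_{1,i}=v_{3,j}&&\text{if }i=j,\\
    v_{1,i}+v_{2,j}&=v_{3,k}&&\text{if }q_i+q_j=q_k,\\
    v_{1,i}\cdot v_{2,j}&=v_{3,k}&&\text{if }q_iq_j=q_k,\\
    v_{1,i}&=1,\ \xi_l,\ g^{(l)}_\mu(u)&&\text{if }q_i=1,\ C_l,\ g^{(l)}_\mu,\text{ respectively},\\
    v_{1,i}&=0&&\text{if }q_i\in E.
  \end{align*}
  They say that $q_i\mapsto v_{1,i}$ is the evaluation homomorphism at $(\xi,u)$ and that it annihilates $E$.
  So, they hold if and only if $u\in X$ and $v_{a,j}=q_j(\xi,u)$ for all $a$ and $j$.

  These are finitely many families of conditions.
  Each family says that the coefficients of one series $f\in\C[[x,y]]$ vanish on a recursively enumerable set.
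  To obtain $f$, multiply each term by the geometric series in those variables whose index is missing from it.
  For example, the products and the coordinates of $u^{(l)}$ correspond to
  \begin{align*}
    f=\frac{V_1V_2}{1-y_3}-\frac{V_3}{(1-y_1)(1-y_2)}\quad\text{and}\quad f=\frac{V_1}{\prod_i(1-x_i)}-\frac{u^{(l)}}{1-y_1}.
  \end{align*}
  Replace each family by an equation $\Lambda W=f$ from Lemma~\ref{lem_operator}, with its own new variables and unknown, and clear denominators.
  This defines $S$.

  Forgetting the new unknowns is a bijection $\sol(S)\to X$.
  Each coefficient of order $\ell$ of a new unknown is a fixed polynomial in $\tau_\ell(u)$, and the coefficients of $u$ that involve new variables are zero.
  Extend the ranking to an orderly ranking in which, in each order, the derivatives of $u$ come first.
  Then $\sol(S)_{\le\ell}$ arises from $X_{\le\ell}$ by inserting coordinates that are polynomials in the preceding ones.
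  Now apply Proposition~\ref{prop_counts}.(4).
\end{proof}

\begin{proof}[Proof of (2)]
  A linear subspace of dimension $d$ has the unique count $\infty^d$.
  Let $X$ be the solution set of a homogeneous linear system with polynomial coefficients.
  Then $\dim X_{\le\ell}=e(0)+\cdots+e(\ell)$, where $e(\ell)$ is the dimension of the space of elements of $X_{\le\ell}$ that vanish in all orders less than $\ell$.
  Clearly, $e(\ell)\le m\binom{\ell+n-1}{n-1}$.

  The system is defined over a finitely generated field, which has a computable presentation.
  List the linear equations in $\C[G]$ that define $X$.
  For $k\ge\ell$, let $H_k\subseteq(P^m)_{\le k}$ be defined by the vanishing of all coordinates of order less than $\ell$ and by those of the first $k$ equations that have order at most $k$.
  Lemma~\ref{lem_compact}.(2) gives $e(\ell)=\min_k\dim\tau_\ell(H_k)$.
  These dimensions are computable by Gaussian elimination, so $e$ is upper semicomputable.

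  Conversely, let $e$ be upper semicomputable and polynomially bounded.
  Choose $m$ and $n$ with $e(\ell)\le m\binom{\ell+n-1}{n-1}$ for all $\ell$.
  Number the coordinates of order $\ell$ on $P^m$ by $i=0,1,\ldots$ in a computable way.
  The coordinates with $i\ge e(\ell)$ form a recursively enumerable set.
  Impose their vanishing by one equation $\Lambda_lW_l=u^{(l)}$ from Lemma~\ref{lem_operator} for each $l$, and require that $u$ depends only on $x$.
  This system is linear and homogeneous.
  In each truncated solution, the truncation of $u$ determines those of the $W_l$.
  Hence, the solutions truncated at order $\ell$ form a space of dimension $e(0)+\cdots+e(\ell)$.
\end{proof}

\end{document}
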